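# Finite-sample frequentist guarantees for Bayesian component network meta-analysis

Claude

*Autonomous unpublished manuscript*

**Summary.** Bayesian random-effects models are widely used in component network meta-analysis (CNMA), but knowledge of their error rates rests on simulations and large-sample approximations. This paper proves guarantees for the normal contrast-level model that hold in finite samples, for arbitrary network structures and unequal trial variances. First, under a flat prior on the heterogeneity variance, the Bayes factor against a true linear hypothesis reaches $1/\alpha$ with probability at most $\alpha$. This holds for every value of the heterogeneity and every proper prior on the alternative. It gives level-$\alpha$ tests of an anchor and of additivity, and regions that are both credible regions and confidence regions. Second, we characterise the heterogeneity priors for which such a bound holds up to a constant. The customary priors are not among them. Third, under the customary priors, ordinary credible intervals miss with probability $O\{\alpha\log^3(e/\alpha)\}$, uniformly over all networks. Some logarithmic factor is unavoidable, whereas plug-in intervals can miss more than half of the time at every nominal level.

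## 1 Introduction

Component network meta-analysis combines randomized trials of treatments that share components. The additive model was introduced in Bayesian form by Welton et al. (2009) [1] and in frequentist form by Rücker et al. (2020) [2]. Wigle and Béliveau (2022) [3] showed that the first of these fixes an anchor treatment while the second does not, and they developed Bayesian unanchored models.

One of their reasons for preferring Bayesian inference is that it carries the uncertainty about between-trial heterogeneity into the treatment effects. In their simulations, correctly specified Bayesian models had coverage near or slightly above the nominal level. They also found that the deviance information criterion could fail to detect a wrong anchor, and they asked for a better test.

Both points lead to the same question: which Bayesian statements about a network keep their error rates when the heterogeneity is unknown? The question is already difficult in pairwise meta-analysis. With unequal trial variances, the weights depend on the heterogeneity and the scale invariance behind Student's $t$ is lost. Large-sample theory helps little, because networks are often sparse and the heterogeneity may be close to zero.

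This paper makes three contributions. First, we show that Bayes factors have guaranteed type I error when the heterogeneity variance has a flat prior (Theorem 1). The guarantee holds at each value of the heterogeneity and needs no calibration by simulation. A variant covers networks with a single residual degree of freedom. The anchor test is a special case.

Second, we determine which heterogeneity priors have this property up to a constant factor (Theorem 2). Under a uniform or half-normal prior on the heterogeneity standard deviation, a Bayes factor can reject a true additive model with probability tending to one.

Third, we bound the non-coverage of ordinary equal-tailed credible intervals uniformly over all networks and contrasts, for all the customary priors (Theorem 3). We also show that the conservativeness seen in simulations does not hold in every network (Theorem 4).

Section 2 presents the model and the guarantees already available. Bayes factors are treated in Section 3 and credible intervals in Section 4. Section 5 applies the results to anchors, additivity and rankings, and Section 6 discusses their limits. Proofs are in the appendices.

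## 2 Model and Existing Guarantees

### 2.1 Contrast-level Model of Wigle and Béliveau (2022)

Stack the non-redundant contrasts from all trials in a vector $y\in\mathbb R^n$. The model in Subsection 4.1 of [3] is
$$
y\sim N(Xd,\ S+\sigma^2\Sigma). \tag{1}
$$
Here $d$ contains the component effects, $X$ is the design matrix and $S$ is the known within-trial covariance matrix. The matrix $\Sigma$ is block diagonal, with ones on the diagonal and $1/2$ between contrasts from the same trial.

Our upper bounds hold for any $X$ and any positive definite $S$ and $\Sigma$, and we call any such triple a *network*. Pairwise meta-analysis, standard network meta-analysis and meta-regression are therefore included. Our counterexamples use only two-arm trials.

We write $\tau=\sigma^2$ and mark true values with the subscript $0$. A heterogeneity prior, which may be improper, has density $\pi$ for $\tau$ and density $h$ for $\sigma$, so $\pi(\tau)=h(\sqrt\tau)/(2\sqrt\tau)$. The symbols $P$ and $E$ refer to repeated sampling at fixed true values. We use $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $\psi(x)=2\Phi(-|x|)$.

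### 2.2 Residual Form

Let $\mathcal M$ be a subspace of $\mathbb R^n$ of codimension $m$. By simultaneous diagonalisation, there is an $n\times m$ matrix $K$ with
$$
\ker K'=\mathcal M,\qquad K'\Sigma K=I,\qquad K'SK=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_m).
$$
Put $z=K'y$, and let $p_\tau$ be the density of $N(0,\Lambda+\tau I)$. This reduction is standard; see Rukhin (2014) [4].

If $y$ has mean $\mu+\delta$ with $\mu\in\mathcal M$, then $z$ has density $p_\tau(z-K'\delta)$. Integrating the likelihood over a flat prior on $\mu$ gives the same function, up to a constant that depends only on $K$.

For a prior $\pi$, define
$$
N_\tau(z)=\int_\tau^\infty \pi(t)p_t(z)\,dt,\qquad U=\frac{N_{\tau_0}(z)}{N_0(z)} .
$$
Thus $U$ is the posterior probability that $\sigma\ge\sigma_0$ in the model with mean in $\mathcal M$.

We call a function of $z$ *decreasing* if it depends only on $|z_1|,\dots,|z_m|$ and is nonincreasing in each of them. For $t\ge\tau$, the ratio $p_\tau/p_t$ is decreasing. It follows that
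$$
p_\tau,\qquad p_\tau/N_\tau\qquad\text{and}\qquad 1/U\qquad\text{are decreasing.} \tag{2}
$$

### 2.3 Existing Guarantees

Exact frequentist procedures are known for pairwise meta-analysis. Examples are the permutation test of Follmann and Proschan (1999) [5], the test inversion of Michael et al. (2019) [6] and, for $\sigma$, the interval of Viechtbauer (2007) [7]. Sugasawa and Noma (2021) [8] give a Monte Carlo method for networks that is nearly exact in simulations. These results do not concern the output of a Bayesian analysis.

The flat prior on $\tau$ is well known in shrinkage estimation as Stein's harmonic prior; see Morris and Lysy (2012) [9]. Frequentist properties of heterogeneity priors have been studied asymptotically, as in Datta et al. (2005) [10], and by simulation, as in Mathur (2025) [11]. The closest finite-sample coverage result we know is that of Taraldsen (2026) [12], who proves that the Behrens–Fisher interval is conservative. In that problem each sample has its own scale pivot, and the point estimate does not depend on the unknown variances.

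A Bayes factor against a true simple hypothesis reaches $1/\alpha$ with probability at most $\alpha$ (Kerridge, 1963 [13]). With nuisance parameters, this bound generally holds only on average over their prior [14]. It holds at each parameter value for group-invariant models with the right Haar prior [15, 16]. It also holds when the null prior is obtained by projecting a given alternative onto the null model (Grünwald et al., 2024 [17]). Theorem 1 needs no invariance, and uses one explicit prior for all alternatives.

## 3 Error Rates of Bayes Factors

### 3.1 Priors with Guaranteed Type I Error

Consider the hypotheses
$$
H_0:\ E(y)\in\mathcal M,\qquad H_1:\ E(y)\in\mathcal M+\delta ,
$$
with a flat prior on $\mathcal M$ under both. Let $\Pi$ be any probability distribution on $\mathbb R^n$. For a constant $0<s\le\infty$, take
$$
\pi_s(\tau)=\frac1{1+\tau/s},\qquad \delta=\sqrt{1+\tau/s}\;\eta,\qquad \eta\sim\Pi . \tag{3}
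$$
The main case is $s=\infty$, where the prior on $\sigma^2$ is flat and $\delta\sim\Pi$ independently of $\sigma$. The Bayes factor in favour of $H_1$ is
$$
B=\frac{\int_0^\infty\pi_s(\tau)q_\tau(z)\,d\tau}{\int_0^\infty\pi_s(\tau)p_\tau(z)\,d\tau},
\qquad
q_\tau(z)=\int p_\tau\big(z-\sqrt{1+\tau/s}\,K'\eta\big)\,\Pi(d\eta).
$$
We assume that
$$
s=\infty\text{ and }m\ge3,\qquad\text{or}\qquad s<\infty,\ m\ge1\text{ and }s\Sigma-S\text{ is positive semidefinite.} \tag{4}
$$
The conditions on $m$ only make the integrals finite. For two-arm trials, the last condition says that $s$ is at least the largest within-trial variance.

**Theorem 1.** *Assume (3) and (4), and suppose that $H_0$ is true. For every network, every $\Pi$, every $\sigma_0\ge0$ and every $0<\alpha<1$,*
$$
P(B\ge U/\alpha)\le\alpha .
$$
*In particular,*
$$
P(B\ge1/\alpha)\le\alpha\qquad\text{and}\qquad P(U\le\alpha)\le\alpha .
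$$

The first consequence follows from $U\le1$. The second follows by taking $\Pi$ to be the point mass at zero, so that $B=1$. It says that upper credible limits for $\sigma$ are upper confidence limits.

The proof is in Appendix A. Although no rescaling of the data moves between different values of $\tau$, adding noise turns data with a smaller $\tau$ into data with a larger one. Each marginal likelihood is then the total occupation density of a Markov process, and Hopf's maximal ergodic lemma controls the ratio of two such densities.

### 3.2 Role of the Heterogeneity Prior

Now give $\tau$ an arbitrary prior $\pi$, the same under both hypotheses, and let $\delta\sim\Pi$ independently of $\tau$. Write $B_\pi$ for the Bayes factor. Assume that $\int_0^\infty\pi(\tau)(1+\tau)^{-k}d\tau<\infty$ for some $k$, and put
$$
R=\sup_{0<\tau_1\le\tau_2}\frac{\pi(\tau_1)}{\pi(\tau_2)} .
$$

**Theorem 2.**

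*(a) Suppose that $\pi>0$ and $R<\infty$. Whenever $H_0$ is true and its marginal likelihood is finite, $P(B_\pi\ge x)\le(1+\sqrt R)^2/x$ for all $x>0$.*

*(b) Suppose that $\pi$ is continuous at two points $0<\tau_1<\tau_0$, and that $\pi(\tau_0)>0$. There is a sequence of CNMA networks in which additivity holds, with normal priors on the departures from additivity, such that $B_\pi\to\pi(\tau_1)/\pi(\tau_0)$ in probability.*

*Consequently, a positive continuous prior admits a bound $P(B_\pi\ge x)\le C/x$, for all networks, $\Pi$, $\sigma_0$ and $x$, if and only if $R<\infty$. The constant $C=1$ requires $\pi$ to be nondecreasing.*

The proof is in Appendix B. The flat prior on $\sigma^2$ therefore lies at the edge of what is possible. Under the $\mathrm{Unif}(0,2)$ prior on $\sigma$ used in [3], the limit in (b) is $\sigma_0/\sqrt{\tau_1}$ for $0<\sigma_0<2$, which can be made arbitrarily large. Half-normal and half-Cauchy priors fail in the same way. These priors favour small $\tau$, so they reward a model that relabels heterogeneity as interaction.

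## 4 Coverage of Credible Intervals

### 4.1 A Bound for All Networks

Let $\mathcal M$ be the column space of $X$, with a flat prior, so that $m=n-\operatorname{rank}X$. Let $\theta$ be any nonzero estimable linear function of $d$, and let $I_\alpha$ be its equal-tailed $1-\alpha$ credible interval. Put $L=\log(e/\alpha)$.

The prior enters our bound only through
$$
\kappa=\frac{\sup\{h(\sigma):0<\sigma\le\sigma_0\}}{\inf\{h(\sigma):\sigma_0\le\sigma\le\sqrt2\,\sigma_0\}},
$$
with $\kappa=1$ when $\sigma_0=0$. For the $\mathrm{Unif}(0,2)$ prior, $\kappa=1$ whenever $\sigma_0<\sqrt2$. For half-normal, half-Cauchy and log-normal priors, $\kappa$ is finite at every $\sigma_0$.

**Theorem 3.** *The following hold for every network with a proper posterior, every $\theta$ and every $0<\alpha<1$.*

*(a) For any heterogeneity prior, $P(\theta_0\notin I_\alpha)\le C\kappa\,\alpha L^3$, where $C$ is an absolute constant.*

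*(b) For the prior $\pi_s$ under (4), $P(\theta_0\notin I_\alpha)\le176\,\alpha L^2$.*

*(c) If, in addition to the assumptions of (b), the generalized least squares estimate of $\theta$ does not depend on $\sigma$, then $P(\theta_0\notin I_\alpha)\le\alpha L$.*

The proof, in Appendix C, gives $C=2\times10^5$. The constants in (a) and (b) are too large to be informative at the 95% level. What these parts establish is uniformity: no choice of network or trial sizes can inflate the error rate by more than a polylogarithmic factor. In particular, for given $\kappa$, any target coverage is reached in all networks by a single nominal level.

Part (c) applies, for example, to a new component studied in one trial. There a 95% credible interval has coverage at least 80%, and a 99.2% credible interval has coverage at least 95%.

### 4.2 Limits of Plug-in and Bayesian Intervals

Let $Q=\sum_jz_j^2/\lambda_j$ be Cochran's statistic. By a *plug-in interval* we mean an interval $\hat\theta\pm c\,\widehat{\mathrm{SE}}$, where $\hat\theta$ and $\widehat{\mathrm{SE}}$ are computed by generalized least squares at the DerSimonian–Laird, Paule–Mandel or restricted maximum likelihood estimate of $\sigma^2$. The multiplier $c$ is a normal quantile or a $t_m$ quantile, with or without the Hartung–Knapp factor [18].

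**Theorem 4.** *Fix $\sigma_0>0$, and let $W(\alpha)$ be the supremum of the non-coverage probability over networks and contrasts.*

*(a) For plug-in intervals, $W(\alpha)\ge P(\chi_1^2\le1)>0.68$ for every $\alpha$.*

*(b) For credible intervals under the flat prior on $\sigma\in(0,\infty)$, as $\alpha\to0$,*
$$
W(\alpha)\ge\{3-o(1)\}\,\alpha\,\frac{\{\tfrac23\log(1/\alpha)\}^{1/4}}{\log\log(1/\alpha)} .
$$

*(c) For credible intervals under the flat prior on $\sigma^2$, $\liminf_{\alpha\to0}W(\alpha)/\alpha\ge3/2$.*

The proof is in Appendix D. Part (a) is an elementary form of a familiar weakness of plug-in methods. Together with Theorem 3, it makes precise the benefit of integrating over $\sigma$. Part (b) shows that the factor $L^3$ in Theorem 3(a) cannot be replaced by a constant. Table 1 collects the results.

**Table 1.** Worst-case error rates over all networks.

| Treatment of the heterogeneity | $P(\text{Bayes factor}\ge1/\alpha)$ | Non-coverage of a $1-\alpha$ interval |
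|---|---|---|
| Flat prior on $\sigma^2$, or $\pi_s$ | at most $\alpha$ | at most $176\,\alpha L^2$ |
| Uniform, half-normal or half-Cauchy prior on $\sigma$ | can approach 1 | at most $C\kappa\,\alpha L^3$ |
| Plug-in estimate | not considered | can exceed 0.68 for every $\alpha$ |

## 5 Application to Additive CNMA

### 5.1 Testing the Anchor and Additivity

Anchoring the model at component $A$ amounts to setting $d_A=0$ in the unanchored model [3]. Let $x_A$ be the corresponding column of $X$, and let $\mathcal M$ be the span of the other columns. Put $\delta=x_Ad_A$, with any proper prior on $d_A$ and a flat prior on $\sigma^2$. If $m<3$, use (3) with finite $s$ instead.

By Theorem 1, rejecting the anchor when $B\ge20$ has type I error at most 5%. If some component is the true anchor, the set of components not rejected contains it with probability at least 95%. With a normal prior on $d_A$, each Bayes factor is a ratio of two one-dimensional integrals.

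To test additivity itself, let $\mathcal M$ be the column space of $X$. The distribution $\Pi$ may describe one interaction, random interactions with their own variance prior, or a mixture over any number of interaction models. The same bound holds in each case.

### 5.2 Simultaneous Regions and Treatment Rankings

Let $\theta=Fd$, where $F$ has $k$ linearly independent rows in the row space of $X$. Give $\theta$ any proper prior density $\varpi$. Put flat priors on $\sigma^2$ and on $\mathcal M=\{Xd:Fd=0\}$, and assume that $n-\operatorname{rank}X+k\ge3$. If $F^-$ is a right inverse of $F$, the integrated likelihood is proportional to
$$
f(\theta)=\int_0^\infty p_\tau\{K'(y-XF^-\theta)\}\,d\tau .
$$
The support region of Wagenmakers et al. (2022) [19] is the set on which the ratio of posterior to prior density exceeds $\alpha$:
$$
\mathcal S_\alpha=\Big\{\theta:\ f(\theta)>\alpha\int f\varpi\Big\}.
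$$

**Corollary.** *The region $\mathcal S_\alpha$ has posterior probability at least $1-\alpha$, and coverage probability at least $1-\alpha$ at every $(d_0,\sigma_0)$.*

*Proof.* Outside $\mathcal S_\alpha$ the posterior density is at most $\alpha\varpi$, which gives the first claim. For the second, apply Theorem 1 to $y-XF^-\theta_0$, with $\delta=XF^-(\theta-\theta_0)$ and $\theta\sim\varpi$. The Bayes factor is then $\int f\varpi/f(\theta_0)$. ∎

Taking $k=\operatorname{rank}X$ covers the prior $d\sim N(0,1000I)$ of [3]. With probability at least $1-\alpha$, all comparisons and rankings that hold throughout $\mathcal S_\alpha$ are then correct at once. This includes estimable combinations that no trial has tested.

The price is width. For scalar $\theta$, known $\sigma$ and a normal prior whose variance is $g$ times that of $\hat\theta$, the half-width is $\{2\log(1/\alpha)+\log(1+g)+\zeta^2\}^{1/2}$ standard errors. Here $\zeta$ is $\hat\theta$ standardised by its prior predictive distribution. For $\alpha=0.05$, $g=10$ and $\zeta=1$, this is about 3.1 rather than 1.96. Vaguer priors give wider regions.

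## 6 Discussion

The choice of heterogeneity prior matters much more for tests than for intervals. Under a flat prior on $\sigma^2$, Bayes factors obey the same error bound as if $\sigma$ were known. Under the customary priors on $\sigma$ they obey no such bound. Credible intervals keep their error rates up to logarithmic factors under both kinds of prior.

The results assume the normal likelihood (1), with known within-trial covariances and one heterogeneity parameter. They do not cover the binomial arm-level model of [3]. The network is treated as fixed, so they do not cover optional stopping in a living review. We have bounded error rates but have not analysed power.

Two questions about credible intervals remain open. One is the exact order of $W(\alpha)$, which Theorems 3 and 4 determine only up to logarithmic factors. The other is whether some other heterogeneity prior makes equal-tailed intervals conservative in every network while keeping them efficient in large samples.

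## Appendix A. Proof of the Bayes Factor Bound

We prove Theorem 1. Both $p_\tau$ and $q_\tau$ are bounded by a constant times $(1+\tau)^{-m/2}$, so the integrals defining $B$ are finite under (4).

**Step 1: a Markov structure.** If $s<\infty$, put $\tau(t)=s(e^{t/s}-1)$. If $s=\infty$, put $\tau(t)=t$. In both cases $dt=\pi_s(\tau)\,d\tau$.

For $r\ge0$, consider the random transition
$$
z\mapsto e^{r/(2s)}z+w,\qquad w\sim N\{0,\,(e^{r/s}-1)(sI-\Lambda)\},
$$
with $w$ independent of $z$. For $s=\infty$, use $z\mapsto z+w$ with $w\sim N(0,rI)$. The covariance is valid because $sI-\Lambda=K'(s\Sigma-S)K$.

Let $T_r$ be the induced linear operator on $L^1(\mathbb R^m)$. It preserves positivity and integrals. For finite $s$,
$$
e^{r/s}\{\Lambda+\tau(t)I\}+(e^{r/s}-1)(sI-\Lambda)=\Lambda+\tau(t+r)I,
\qquad \sqrt{1+\tau(t)/s}=e^{t/(2s)} .
$$
Hence
$$
T_rp_{\tau(t)}=p_{\tau(t+r)},\qquad T_rq_{\tau(t)}=q_{\tau(t+r)} .
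$$
These identities are immediate for $s=\infty$.

**Step 2: the maximal lemma.** This step is Hopf's lemma [20] in resolvent form, proved by Garsia's argument [21]. Define $t_0$ by $\tau(t_0)=\tau_0$. Fix $\beta>\alpha$, and for $\epsilon\ge0$ put
$$
g_t=\beta q_{\tau(t)}-p_{\tau(t_0+t)},\qquad u_\epsilon=\int_0^\infty e^{-\epsilon t}g_t\,dt,\qquad A_\epsilon=\{z:u_\epsilon(z)>0\}.
$$
For $\epsilon>0$, the function $u_\epsilon$ is integrable. Since $T_rg_t=g_{t+r}$,
$$
u_\epsilon=\int_0^re^{-\epsilon t}g_t\,dt+e^{-\epsilon r}T_ru_\epsilon
\le\int_0^re^{-\epsilon t}g_t\,dt+T_r(u_\epsilon^+).
$$
Integrate over $A_\epsilon$. The left side becomes $\int u_\epsilon^+$, and the last term contributes at most $\int u_\epsilon^+$. Therefore
$$
\int_0^re^{-\epsilon t}\int_{A_\epsilon}g_t(z)\,dz\,dt\ge0 .
$$
By Scheffé's lemma, $t\mapsto g_t$ is continuous in $L^1$. Dividing by $r$ and letting $r\downarrow0$ gives $\int_{A_\epsilon}g_0\ge0$, that is,
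$$
P(z\in A_\epsilon)=\int_{A_\epsilon}p_{\tau_0}\le\beta\int_{A_\epsilon}q_0\le\beta .
$$

**Step 3: conclusion.** We have
$$
\frac BU=\frac{\int_0^\infty q_{\tau(t)}\,dt}{\int_0^\infty p_{\tau(t_0+t)}\,dt},
$$
so $B\ge U/\alpha$ implies $u_0(z)>0$. As $\epsilon\downarrow0$, $u_\epsilon\to u_0$ pointwise. Fatou's lemma gives $P(B\ge U/\alpha)\le\beta$. Now let $\beta\downarrow\alpha$. ∎

## Appendix B. Proof of the Characterisation of Priors

We prove Theorem 2. Here $q_\tau(z)=\int p_\tau(z-K'\delta)\,\Pi(d\delta)$.

**Part (a).** Since $R<\infty$ and the null marginal likelihood is finite, $m\ge3$. As $N_0\ge N_{\tau_0}$, we have $B_\pi\le B_1+B_2$, where
$$
B_1=\frac{\int_0^{\tau_0}\pi(\tau) q_\tau\,d\tau}{N_{\tau_0}},\qquad
B_2=\frac{\int_{\tau_0}^\infty\pi(\tau) q_\tau\,d\tau}{N_{\tau_0}} .
$$
By the definition of $R$,
$$
B_1\le R\,\frac{\int_0^\infty q_\tau\,d\tau}{\int_{\tau_0}^\infty p_\tau\,d\tau}.
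$$
Theorem 1 with $s=\infty$ therefore gives $P(B_1\ge x_1)\le R/x_1$.

The function $H=p_{\tau_0}/N_{\tau_0}$ is decreasing by (2). Shifting the mean of $N(0,\Lambda+\tau I)$ keeps the coordinates independent and makes each $|z_j|$ stochastically larger. Thus $\int Hq_\tau\le\int Hp_\tau$, and
$$
E(B_2)=\int_{\tau_0}^\infty\pi(\tau)\int Hq_\tau\,dz\,d\tau\le\int HN_{\tau_0}\,dz=1 .
$$
By Markov's inequality, $P(B_\pi\ge x)\le R/x_1+1/(x-x_1)$ for $0<x_1<x$. Take $x_1=x\sqrt R/(1+\sqrt R)$.

**Part (b).** Take $c$ active components. Compare each of their $2^c-1$ nonempty combinations with placebo in one trial of unit variance, so that $S=\Sigma=I$. The additive model has rank at most $c+1$, so $m\to\infty$ as $c\to\infty$.

Under $H_1$, give each combination an independent $N(0,\tau_0-\tau_1)$ departure from additivity. Then $q_\tau=p_{\tau+\tau_0-\tau_1}$, and
$$
B_\pi=\frac{\int_0^\infty\pi(\tau)\,g_m(1+\tau+\tau_0-\tau_1)\,d\tau}{\int_0^\infty\pi(\tau)\,g_m(1+\tau)\,d\tau},
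$$
where $g_m(v)\propto v^{-m/2}\exp\{-\|z\|^2/(2v)\}$ is an inverse gamma density.

Its mode $\hat v=\|z\|^2/m$ converges in probability to $v_0=1+\tau_0$. Also,
$$
g_m(v)=g_m(\hat v)\big\{(\hat v/v)\,e^{1-\hat v/v}\big\}^{m/2},\qquad g_m(\hat v)=O_P(\sqrt m).
$$
Hence $(1+v)^kg_m(v)\to0$ in probability, uniformly outside any neighbourhood of $v_0$, for every $k$. By the integrability and continuity assumptions on $\pi$, the numerator tends to $\pi(\tau_1)$ and the denominator to $\pi(\tau_0)$.

Finally, by (b), a bound $C/x$ forces $\pi(\tau_1)/\pi(\tau_0)\le C$ for all $\tau_1<\tau_0$. Together with (a), this proves the last assertions of the theorem. ∎

## Appendix C. Proof of the Coverage Bound

We prove Theorem 3. We may assume that $\kappa<\infty$, so that $N_{\tau_0}>0$.

Let $\hat\theta_\tau$ be the generalized least squares estimate at $\tau$, and let $V_\tau$ be its variance under $\tau$. Given $\tau$, the posterior of $\theta$ is $N(\hat\theta_\tau,V_\tau)$. The posterior density of $\tau$ is $\pi(\tau)p_\tau(z)/N_0(z)$. Put
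$$
Z_\tau=\frac{\hat\theta_\tau-\theta_0}{\sqrt{V_\tau}},\qquad Z=Z_{\tau_0},\qquad \xi_j=\frac{z_j}{\sqrt{\lambda_j+\tau_0}} .
$$
The variables $Z,\xi_1,\dots,\xi_m$ are independent and standard normal.

The difference $\hat\theta_\tau-\hat\theta_{\tau_0}$ is linear in $y$ and vanishes on $\mathcal M$, so it is linear in $z$. For $\tau\ge\tau_0$, the true variance of $\hat\theta_\tau$ is at most $V_\tau$. Therefore
$$
Z_\tau=a_0(\tau)Z+\sum_{j=1}^ma_j(\tau)\xi_j,\qquad\sum_{j=0}^ma_j(\tau)^2\le1\qquad(\tau\ge\tau_0), \tag{5}
$$
with non-random coefficients.

Given $y$, draw $\tau^*$ from the posterior restricted to $[\tau_0,\infty)$. Each of the two posterior tails at $\theta_0$ is at least the posterior mean of $\psi(Z_\tau)/2$. Hence
$$
\theta_0\notin I_\alpha\quad\Longrightarrow\quad U\,E\{\psi(Z_{\tau^*})\mid y\}\le\alpha . \tag{6}
$$
By Markov's inequality, applied conditionally on $y$,
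$$
P(\theta_0\notin I_\alpha)\le2P\{U\psi(Z_{\tau^*})\le2\alpha\}. \tag{7}
$$

The difficulty is that the same residuals determine both $\tau^*$ and the errors $Z_\tau$. The first lemma controls this dependence for every prior.

**Lemma 1.** *For $0<u\le1$ and $0<\beta\le1$,*
$$
P\{U\le u,\ \psi(Z_{\tau^*})\le\beta\}\le16\,\beta\log(e/\beta)\,P(U\le u).
$$

*Proof.* If $\beta>\psi(2)$, then $16\beta\log(e/\beta)>1$ and the claim is trivial. Otherwise write $\beta=\psi(b)$ with $b\ge2$, and put $r=b^{-2}$. The function
$$
G(x)=\max\{0,\ 1+b(|x|-b)\}
$$
is even and convex, and is at least 1 when $|x|\ge b$.

For $\tau\ge\tau_0$, define
$$
k_\tau(z)=\frac{\pi(\tau)p_\tau(z)}{N_\tau(z)^{1-r}\,N_{\tau_0}(z)^r},
$$
with $k_\tau=0$ if the prior has no mass above $\tau$. Since $N_\tau\le N_{\tau_0}$, this dominates the conditional density of $\tau^*$. Since $\partial N_\tau/\partial\tau=-\pi(\tau) p_\tau$ almost everywhere, $\int_{\tau_0}^\infty k_\tau\,d\tau=1/r$. The probability in the lemma is thus at most
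$$
\int_{\tau_0}^\infty E\big[1\{U\le u\}\,k_\tau\,G(Z_\tau)\big]\,d\tau . \tag{8}
$$

Fix $\tau$. We can factor $1\{U\le u\}\,k_\tau\,p_{\tau_0}=H\,p_{\tau_0}^{1-r}$, where
$$
H=1\{U\le u\}\,\pi(\tau)\Big(\frac{p_\tau}{N_\tau}\Big)^{1-r}\Big(\frac{p_{\tau_0}}{N_{\tau_0}}\Big)^rp_\tau^{\,r} .
$$
By (2), $H$ is decreasing. The function $p_{\tau_0}^{1-r}$ is proportional to the density of a law $\gamma$ under which the $\xi_j$ are independent $N\{0,1/(1-r)\}$.

Let $\Psi$ be the average of $G(Z_\tau)$ over $Z$ and the signs of the $\xi_j$. It is even and convex in each $\xi_j$, so it is nondecreasing in each $|\xi_j|$. Harris's inequality [22] states that a coordinatewise nonincreasing function and a coordinatewise nondecreasing function of independent variables have nonpositive covariance. Applied to $|\xi_1|,\dots,|\xi_m|$, it gives
$$
E_\gamma(H\Psi)\le E_\gamma(H)\,E_\gamma(\Psi).
$$
By (5), $E_\gamma(\Psi)\le\bar G$, where $\bar G=E\,G(Z/\sqrt{1-r})$. Thus
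$$
E\big[1\{U\le u\}\,k_\tau\,G(Z_\tau)\big]\le\bar G\;E\big[1\{U\le u\}\,k_\tau\big],
$$
and (8) is at most $b^2\,\bar G\,P(U\le u)$.

It remains to bound $\bar G$. Substitute $x=b+w/b$ and use $(1-r)x^2/2\ge b^2/2-1/2+(1-r)w$. This gives
$$
\bar G\le\frac{2\phi(b)}b\,e^{1/2}\int_{-1}^\infty(1+w)e^{-(1-r)w}\,dw=\frac{2\phi(b)}b\,\frac{e^{3/2-r}}{(1-r)^2}\le8\beta .
$$
The last step uses $r\le1/4$ and Mills' inequality $2\phi(b)/b\le(1+b^{-2})\beta$. Finally, $\beta\le e^{-b^2/2}$, so $b^2\le2\log(1/\beta)$. ∎

The second lemma replaces the bound on $U$ in Theorem 1 when the prior is arbitrary.

**Lemma 2.** *For $0<u\le1$, $P(U\le u)\le1100\,\kappa\,u\log(e/u)$.*

*Proof.* If $\sigma_0=0$, then $U=1$. Otherwise write $\kappa=\bar h/\underline h$, with numerator and denominator as in its definition. If $m=0$, then $1/U\le1+\kappa/(\sqrt2-1)<4\kappa$, and the claim follows.

Now let $m\ge1$, and put
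$$
\ell=\log(e/u),\qquad w=\Big\{\sum_j(\lambda_j+\tau_0)^{-2}\Big\}^{-1/2},\qquad b_j=\frac w{\lambda_j+\tau_0},
$$
so that $\sum b_j^2=1$. Define the event
$$
\mathcal E=\Big\{\sum b_j(\xi_j^2-1)\ge-2\sqrt\ell,\quad\sum b_j^2\xi_j^2\le5\ell\Big\}.
$$
Lemma 1 of Laurent and Massart (2000) [23] concerns sums $Y=\sum c_j(\xi_j^2-1)$ with $c_j\ge0$. It states that each of the events $Y\le-2\|c\|_2\sqrt\ell$ and $Y\ge2\|c\|_2\sqrt\ell+2\|c\|_\infty\ell$ has probability at most $e^{-\ell}$. Hence $P(\mathcal E^c)\le2e^{-\ell}\le u$.

*Mass above $\tau_0$.* Let $\tau=\tau_0+xw$ with $0\le x\le\ell^{-1/2}$. On $\mathcal E$,
$$
2\log\frac{p_\tau}{p_{\tau_0}}=\sum_j\Big\{\frac{xb_j\xi_j^2}{1+xb_j}-\log(1+xb_j)\Big\}
\ge x\sum b_j(\xi_j^2-1)-x^2\sum b_j^2\xi_j^2\ge-7 .
$$
With $\Delta=\min(\tau_0,w/\sqrt\ell)$, it follows that on $\mathcal E$,
$$
\frac{N_{\tau_0}}{p_{\tau_0}}\ge\frac{e^{-7/2}\,\underline h\,\Delta}{2\sqrt{2\tau_0}} . \tag{9}
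$$

*Mass below $\tau_0$.* Let $D=N_0-N_{\tau_0}$, and let $P_\tau$ denote probability under $p_\tau$. Then
$$
E(1_{\mathcal E}D/p_{\tau_0})=\int_0^{\tau_0}\pi(\tau)P_\tau(\mathcal E)\,d\tau .
$$
Under $\tau=\tau_0-xw$, the sum $\sum b_j(\xi_j^2-1)$ has mean $-x$ and variance at most 2. For $x\ge4\sqrt\ell$, Chebyshev's inequality gives $P_\tau(\mathcal E)\le8/x^2$. So, with $\omega=4w\sqrt\ell$,
$$
P_\tau(\mathcal E)\le\min\{1,\ \omega^2/(\tau_0-\tau)^2\}.
$$
On $[\tau_0/2,\tau_0]$ we have $\pi\le\bar h/\sqrt{2\tau_0}$. The interval $(0,\tau_0/2)$ has prior mass at most $\bar h\tau_0/\sqrt{2\tau_0}$, and on it $P_\tau(\mathcal E)\le\min(1,2\omega/\tau_0)$. Each interval therefore contributes at most $\bar h\min(\tau_0,2\omega)/\sqrt{2\tau_0}$. Since $\min(\tau_0,2\omega)\le8\ell\Delta$,
$$
E(1_{\mathcal E}D/p_{\tau_0})\le\frac{16\,\bar h\,\ell\,\Delta}{\sqrt{2\tau_0}} . \tag{10}
$$

As $1/U=1+D/N_{\tau_0}$, inequalities (9) and (10) give $E(1_{\mathcal E}/U)\le1+32e^{7/2}\kappa\ell$. By Markov's inequality,
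$$
P(U\le u)\le u+u(1+1060\kappa\ell)\le1100\,\kappa\,\ell\,u .\qquad∎
$$

**Parts (a) and (b).** Suppose that $P(U\le u)\le Au$ for all $\alpha\le u\le1$. By Lemma 2 this holds with $A=1100\kappa L$. For the prior $\pi_s$, it holds with $A=1$ by Theorem 1.

Let $k_0=\lceil\log(1/\alpha)\rceil\le L$. If $U\psi(Z_{\tau^*})\le2\alpha$, then either $U\le\alpha$, or for some $k\in\{0,\dots,k_0-1\}$,
$$
U\le e^{-k}\qquad\text{and}\qquad\psi(Z_{\tau^*})\le\min(1,2\alpha e^{k+1}).
$$
By Lemma 1, each of these $k_0$ events has probability at most $32eA\alpha L$. From (7),
$$
P(\theta_0\notin I_\alpha)\le2(A\alpha+32eA\alpha L^2)\le176\,A\,\alpha L^2 .
$$

**Part (c).** Here $|Z_\tau|\le|Z|$ for $\tau\ge\tau_0$. By (6), a miss implies $U\psi(Z)\le\alpha$. The variable $\psi(Z)$ is uniform and independent of $U$. By Theorem 1, the probability is at most $\int_0^1\min(1,\alpha/v)\,dv=\alpha L$. ∎

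## Appendix D. Proof of the Lower Bounds

We prove Theorem 4. Let $m+1$ trials, each of variance $\lambda$, compare one treatment with placebo. Let one further trial, of variance $\epsilon$, compare a second treatment with placebo, and let $\theta$ be that contrast. For every $\tau$, the estimate $\hat\theta$ is the result of the last trial. Its error $Y=\hat\theta-\theta_0\sim N(0,\epsilon+\tau_0)$ is independent of $z\sim N\{0,(\lambda+\tau_0)I_m\}$.

**Part (a).** In this network all three estimates of $\tau$ equal $\max(0,\|z\|^2/m-\lambda)$. Take $m=1$. On the event $Q\le1$, the estimate is zero and the Hartung–Knapp factor is at most 1. The half-width is then at most $c_\alpha\sqrt\epsilon$, where $c_\alpha$ depends only on $\alpha$. The non-coverage probability is at least
$$
P(Q\le1)\,P(|Y|>c_\alpha\sqrt\epsilon),
$$
which tends to $P(\chi^2_1\le1)$ as $\lambda\to\infty$ and $\epsilon\to0$.

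**Parts (b) and (c).** The priors are $\pi(\tau)=\tau^{a-1}$, with $a=1/2$ and $a=1$ respectively. Rescaling the data changes them only by a constant factor, so $W(\alpha)$ does not depend on $\sigma_0>0$.

*Step 1: a limiting model.* Take $\lambda=\sqrt{m/2}$ and $\epsilon=1/m$, and put $T=\|z\|^2/m-\lambda$. As $m\to\infty$, the pair $(Y,T)$ converges in distribution to independent $N(0,\tau_0)$ and $N(\tau_0,1)$ variables. Direct calculation gives
$$
\frac{p_\tau(z)}{p_0(z)}=\exp\Big\{\frac{T\tau}{1+\tau/\lambda}-J_\lambda(\tau)\Big\},\qquad
J_\lambda(\tau)=\int_0^\tau\frac{t\,dt}{(1+t/\lambda)^2}.
$$
This ratio tends to $\exp(T\tau-\tau^2/2)$. Since $J_\lambda(\tau)\ge\tau^2/\{2(1+\tau/\lambda)^2\}$, for $\lambda\ge2$ the ratio is at most
$$
\exp\{T^2-J_2(\tau)/2\}\le e^{T^2+2}(1+\tau/2)^{-2},
$$
which is integrable against $\pi$.

By dominated convergence, along any convergent sequence of values of $(Y,T)$, the two-sided posterior tail probability at $\theta_0$ converges to
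$$
\frac1{M(T)}\int_0^\infty\tau^{a-1}\phi(\tau-T)\,\psi(Y/\sqrt\tau)\,d\tau,
\qquad M(T)=\int_0^\infty\tau^{a-1}\phi(\tau-T)\,d\tau .
$$
This limit is below $\alpha$ exactly when $|Y|>q(T)$, where $q=q(T)>0$ solves
$$
\int_0^\infty\tau^{a-1}\phi(\tau-T)\,\psi(q/\sqrt\tau)\,d\tau=\alpha M(T). \tag{11}
$$
The extended continuous mapping and portmanteau theorems now give, for every $\tau>0$,
$$
W(\alpha)\ge\int_{-\infty}^\infty\phi(T-\tau)\,\psi\{q(T)/\sqrt\tau\}\,dT . \tag{12}
$$

*Step 2: where the integral (11) concentrates.* Put $\ell=\log(1/\alpha)\to\infty$ and $t=(\log\ell)^2$. All estimates below are uniform over $0\le T\le t$, and $c,C$ denote positive constants. The function $M$ is bounded, satisfies $M(T)\ge c(1+T)^{-1/2}$ for $T\ge0$, and satisfies $M(T)\sim T^{a-1}$ as $T\to\infty$.

Let $\Gamma(\tau)=(\tau-T)^2/2+q^2/(2\tau)$, with minimiser $\tau_*>T$ and minimum $\Gamma_*$. Then
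$$
q^2=2\tau_*^2(\tau_*-T),\qquad\Gamma_*=\tfrac32\big(\tau_*-\tfrac23T\big)^2-\tfrac16T^2 . \tag{13}
$$
Moreover $\Gamma''\ge1$ everywhere, and $\Gamma''\le3$ on $[\tau_*,\infty)$.

Since $\psi(x)\le e^{-x^2/2}$, the integrand in (11) is at most
$$
e^{-\Gamma_*}\,\tau^{a-1}\phi(\tau-\tau_*). \tag{14}
$$
Hence $\Gamma_*\le\ell+O(\log\ell)$. By (13), $\tau_*=O(\ell^{1/2})$ and $q=O(\ell^{3/4})$.

In the other direction, $\psi(x)\ge ce^{-x^2/2}/(1+x)$ for $x\ge0$. Integrating over $[\tau_*+1,\tau_*+2]$, where $\Gamma\le\Gamma_*+6$, gives
$$
\alpha M(T)\ge c\,\ell^{-1}e^{-\Gamma_*}. \tag{15}
$$
So $\Gamma_*=\ell+O(\log\ell)$, and (13) yields
$$
\tau_*=\bar\tau+\tfrac23T+o(1),\qquad\bar\tau=\sqrt{2\ell/3}.
$$
By (14), the region $|\tau-\tau_*|>\log\ell$ contributes at most $Ce^{-\Gamma_*}e^{-(\log\ell)^2/4}$ to (11). By (15), this is $o\{\alpha M(T)\}$. Thus all but a vanishing fraction of (11) comes from
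$$
\mathcal J=\big[\bar\tau-2\log\ell,\ \bar\tau+\tfrac23t+2\log\ell\big].
$$

*Step 3: averaging.* Multiply (12) by $\tau^{a-1}$, integrate over $\mathcal J$, and keep only $0\le T\le t$. By Step 2,
$$
W(\alpha)\int_{\mathcal J}\tau^{a-1}d\tau\ge\{1-o(1)\}\,\alpha\int_0^tM(T)\,dT=\{1-o(1)\}\,\frac{\alpha\,t^a}a .
$$
The integral on the left is $\{1+o(1)\}\tfrac23\,t\,\bar\tau^{a-1}$. Therefore
$$
W(\alpha)\ge\{1-o(1)\}\,\frac3{2a}\Big(\frac{\bar\tau}t\Big)^{1-a}\alpha .
$$
Taking $a=1/2$ gives (b), and taking $a=1$ gives (c). ∎

## References

1. Welton NJ, Caldwell DM, Adamopoulos E, Vedhara K. Mixed treatment comparison meta-analysis of complex interventions: psychological interventions in coronary heart disease. *Am J Epidemiol* 2009; 169: 1158–1165.
2. Rücker G, Petropoulou M, Schwarzer G. Network meta-analysis of multicomponent interventions. *Biom J* 2020; 62: 808–821.
3. Wigle A, Béliveau A. Bayesian unanchored additive models for component network meta-analysis. *Stat Med* 2022; 41: 4444–4466.
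4. Rukhin AL. Restricted likelihood representation and decision-theoretic aspects of meta-analysis. *Bernoulli* 2014; 20. arXiv:1311.3969.
5. Follmann DA, Proschan MA. Valid inference in random effects meta-analysis. *Biometrics* 1999; 55: 732–737.
6. Michael H, Thornton S, Xie M, Tian L. Exact inference on the random-effects model for meta-analyses with few studies. *Biometrics* 2019; 75: 485–493.
7. Viechtbauer W. Confidence intervals for the amount of heterogeneity in meta-analysis. *Stat Med* 2007; 26: 37–52.
8. Sugasawa S, Noma H. A unified method for improved inference in random effects meta-analysis. *Biostatistics* 2021; 22: 114–130.
9. Morris CN, Lysy M. Shrinkage estimation in multilevel normal models. *Stat Sci* 2012; 27: 115–134.
10. Datta GS, Rao JNK, Smith DD. On measuring the variability of small area estimators under a basic area level model. *Biometrika* 2005; 92: 183–196.
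11. Mathur MB. Meta-analysis with Jeffreys priors: empirical frequentist properties. *Res Synth Methods* 2025.
12. Taraldsen G. Validity of the Behrens–Fisher solution. arXiv:2611.06987; 2026.
13. Kerridge D. Bounds for the frequency of misleading Bayes inferences. *Ann Math Stat* 1963; 34: 1109–1110.
14. Pawel S. A Bayes factor framework for unified parameter estimation and hypothesis testing. arXiv:2403.09350; 2024.
15. Hendriksen A, de Heide R, Grünwald P. Optional stopping with Bayes factors: a categorization and extension of folklore results, with an application to invariant situations. *Bayesian Anal* 2021; 16: 961–989.
16. Pérez-Ortiz MF, Lardy T, de Heide R, Grünwald P. E-statistics, group invariance and anytime-valid testing. *Ann Stat* 2024; 52: 1410–1432.
17. Grünwald P, de Heide R, Koolen W. Safe testing. *J R Stat Soc Series B* 2024; 86: 1091–1128.
18. Hartung J, Knapp G. A refined method for the meta-analysis of controlled clinical trials with binary outcome. *Stat Med* 2001; 20: 3875–3889.
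19. Wagenmakers EJ, Gronau QF, Dablander F, Etz A. The support interval. *Erkenntnis* 2022; 87: 589–601.
20. Hopf E. The general temporally discrete Markoff process. *J Rational Mech Anal* 1954; 3: 13–45.
21. Garsia AM. A simple proof of E. Hopf's maximal ergodic theorem. *J Math Mech* 1965; 14: 381–382.
22. Harris TE. A lower bound for the critical probability in a certain percolation process. *Proc Cambridge Philos Soc* 1960; 56: 13–20.
23. Laurent B, Massart P. Adaptive estimation of a quadratic functional by model selection. *Ann Stat* 2000; 28: 1302–1338.
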